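\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\E}{{\rm E}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\xa}{\mathbf{x}_{\rm(a)}}
\newcommand{\xp}{\mathbf{x}_{\rm(pr)}}
\newcommand{\xg}{\mathbf{x}_{\rm(G)}}
\newcommand{\xxi}{\bm{\xi}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Lam}{\mathbf{\Lambda}}
\newcommand{\Ub}{\overline{\mathbf{U}}}
\newcommand{\bproof}{\noindent{\em Proof. }}
\newcommand{\eproof}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

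\title{\bf Proper and Circular Inputs in Non-Circular Noise:\\ Entropy, Capacity, and the Half-Bit Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract}---Taub\"ock showed that circular inputs achieve the capacity of multiple-input multiple-output (MIMO) channels with circular noise. For improper Gaussian noise, an invertible channel matrix, and high signal-to-noise ratio (SNR), he bounded the loss of a proper input. We remove these assumptions and find the exact worst-case loss. For every channel matrix of rank $r$, every power budget, and every noise distribution, proper inputs come within $r/2$ bits of capacity. This constant is optimal for each channel matrix and each power budget, and the bound extends to coherent fading. For log-concave noise, the same optimal bound is achieved by circular Gaussian inputs. For non-Gaussian noise and an invertible channel matrix, we also give an SNR-dependent bound for circular Gaussian inputs. It is below half a bit per complex dimension from $-5.9$\,dB upward, and below Taub\"ock's constant throughout his SNR range. Finally, we merge his two maximum entropy theorems into a single attained bound that is at least as tight as both.
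\end{quote}

\section{Introduction}

Complex baseband transceivers are usually designed for proper or circular signals. The disturbances they meet need have neither property: real-valued modulation of an interferer and I/Q imbalance both produce improper noise, see \cite{SS}. Such noise is frequently non-Gaussian as well. It is therefore natural to ask how much rate a proper or circular input can lose.

For circular Gaussian noise nothing is lost, by the maximum entropy theorem of Neeser and Massey \cite{NM,Tel}. Taub\"ock \cite{Tau} strengthened that theorem in two ways and drew two conclusions about capacity. First, circular inputs remain optimal for every circular noise \cite[Theorems 5.1--5.3]{Tau}. Second, suppose that the noise is improper and Gaussian, the $n\times n$ channel matrix is invertible, and the SNR is high. Then the circular water filling input loses less than $n\log(2/\sqrt3)$ \cite[Theorem 5.7]{Tau}. Noise that is neither circular nor Gaussian is outside the scope of these two results. So is improper noise at low SNR.

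Bounds for these cases follow from work on the robustness of Gaussian inputs. Zamir and Erez \cite{ZE} proved that a white Gaussian input loses at most one bit per complex dimension for arbitrary noise, and at most $(\log_2e)/e\approx0.531$ bit per complex dimension for Gaussian noise. MIMO versions appear in \cite{PZ}, and multiplicative bounds in \cite{GKM}. The loss is also bounded by the divergence of the noise from Gaussianity \cite{Iha}. For log-concave noise this divergence was estimated in \cite{MK,MNT}; for a real symmetric scalar noise it is at most about $0.254$ bit \cite{MNT}.

Our main result is that properness costs exactly half a bit per complex dimension in the worst case, with no assumption on the noise. The proof associates with each input a \emph{proper analog} that has the same covariance matrix. This analog does not depend on the channel, so the result covers fading too. The proper analog is not circular in general. We show that for log-concave noise it can be replaced by a circular Gaussian vector without any increase in the constant. This amounts to a quarter of a bit per real dimension, in every dimension and without a symmetry assumption.

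We then return to the setting of \cite[Theorem 5.7]{Tau}. There, the constant $\log(2/\sqrt3)\approx0.144$ nat improves to the optimal value $\frac12\log(9/8)\approx0.059$ for Gaussian noise. A white circular Gaussian input achieves $0.131$ without any Gaussian assumption on the noise.

We also revisit the two entropy bounds of \cite{Tau}, neither of which implies the other. We determine the best bound that can be derived from the combined data on which they depend.

One case is left open. We do not prove the half-bit bound for \emph{circular} inputs under completely arbitrary noise. Our circular results require either log-concave noise, or an invertible channel matrix and an SNR of at least $0.257$.

\medskip\noindent{\bf Notation.} Logarithms are natural, so that half a bit equals $\frac12\log2$. The superscripts $T$ and $H$ denote transpose and conjugate transpose, $j=\sqrt{-1}$, $\|\cdot\|_2$ is the spectral norm, and $\preceq$ is the semidefinite order. For a complex vector $\x$, the real vector $\x^{\rm(r)}$ consists of $\Re\x$ followed by $\Im\x$. Mutual information is defined as a relative entropy, so it makes sense for arbitrary distributions and may be infinite.

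\medskip\noindent{\bf Outline.} Section \ref{s:pre} contains second-order facts and estimates for noisy observations of a random vector. Section \ref{s:analog} constructs the proper analog. Section \ref{s:ent} proves two maximum entropy theorems, and Section \ref{s:cap} gives the capacity results.

\section{Framework and Auxiliary Results}\label{s:pre}

A complex random vector $\x$ with finite second moments has covariance matrix $\m C_\x=\E(\x-\E\x)(\x-\E\x)^H$ and complementary covariance matrix $\m P_\x=\E(\x-\E\x)(\x-\E\x)^T$. It is \emph{proper} if $\m P_\x=\m 0$, and \emph{circular} if its distribution is invariant under multiplication by $e^{j2\pi\theta}$ for all real $\theta$. Its \emph{circular analog} \cite{Tau} is $\xa=e^{j2\pi\psi}\x$, with $\psi$ uniform on $[0,1[$ and independent of $\x$. We write $\xg$ for a circular Gaussian vector with covariance matrix $\m C_\x$. A random vector is \emph{log-concave} if it has a log-concave probability density function (pdf). Such a vector has finite moments and finite differential entropy.

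\subsection{Second-Order Structure}

We use the following standard normal form, cf.\ \cite{EK,Tau}.

\begin{lemma}\label{l:normal}
Suppose $\x\in\C^m$ has finite second moments and $\rk\m C_\x=k$. Then $\x=\E\x+\m B\m v$, where $\m B\in\C^{m\times k}$ satisfies $\m B\m B^H=\m C_\x$, and $\m v^{\rm(r)}$ has zero mean and covariance matrix
\[
\tfrac12\,{\rm diag}\{\m I+\Lam,\ \m I-\Lam\},\qquad \Lam={\rm diag}\{\lambda_1,\dots,\lambda_k\},\quad 1\ge\lambda_1\ge\dots\ge\lambda_k\ge0 .
\]
\end{lemma}
\bproof Write $\m C_\x=\m B_0\m B_0^H$ with $\m B_0\in\C^{m\times k}$. Then $\x-\E\x=\m B_0\m v_0$ with $\m C_{\m v_0}=\m I$. Let $\m P_{\m v_0}=\m Q\Lam\m Q^T$ be a Takagi factorization, with $\m Q$ unitary. Put $\m v=\m Q^H\m v_0$ and $\m B=\m B_0\m Q$. Then $\m C_{\m v}=\m I$ and $\m P_{\m v}=\Lam$, which gives the stated real covariance matrix. Its non-negativity forces $\lambda_1\le1$. \eproof

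The $\lambda_i$ are the \emph{circularity coefficients} of $\x$. We set $\lambda_i=0$ for $i>k$.

\subsection{Gaussian Observations of a Random Vector}

Let $\z\in\R^N$ have a pdf, finite second moments, and finite differential entropy. Let $(\m b_t)$ be an independent standard Brownian motion, and set
\[
\m o_t=t\z+\m b_t,\qquad \Sig_t={\rm Cov}(\z\,|\,\m o_t),\qquad t\ge0 .
\]
The I-MMSE relation \cite{GSV} states that
\begin{equation}\label{e:immse}
I(\z;\m o_t)=\frac12\int_0^t\E\tr\Sig_s\,ds .
\end{equation}

\begin{lemma}\label{l:loc}
Suppose $\x\in\R^N$ has covariance matrix $\m K$ and $\m g\in\R^N$ is standard Gaussian, both being independent of $\z$. Then, for $0\le t\le1$,
\[
2\big(h(\x+\z)-h(\m g+\z)\big)\le\E\log\det(\m K+\Sig_t)-\int_t^1\E\tr\Sig_s\,ds .
\]
\end{lemma}
\bproof Take $\x$ independent of $(\z,\m b)$. Data processing gives $I(\x+\z;\m o_t)\le I(\z;\m o_t)$. Given $\m o_t$, the vector $\x+\z$ has covariance matrix $\m K+\Sig_t$. Since Gaussians maximize entropy for a given covariance matrix,
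\[
h(\x+\z)=I(\x+\z;\m o_t)+h(\x+\z\,|\,\m o_t)\le I(\z;\m o_t)+\tfrac12\E\log\det\big(2\pi e(\m K+\Sig_t)\big).
\]
Subtract $h(\m g+\z)=I(\z;\m o_1)+\frac N2\log(2\pi e)$ and use \eqref{e:immse}. \eproof

\subsection{Log-Concave Random Vectors}

For log-concave $\z$ we need a lower bound on the integral in Lemma \ref{l:loc}. The conditional distributions of $\z$ given $\m o_t$ form Eldan's stochastic localization process \cite{Eld}, in the version of \cite{LV}; see \cite{EM,KP} for this identification. For $t>0$ put
\[
\xxi=\sqrt t\,\big(\z-\E[\z|\m o_t]\big),\qquad \m S_t=t\Sig_t,\qquad \m T_{t,k}=\E[\xi_k\,\xxi\xxi^T|\,\m o_t].
\]
We use two known facts.

First, the conditional pdf of $\xxi$ is a log-concave function times $e^{-\|\xxi\|^2/2}$. By the Brascamp--Lieb inequality \cite{BL}, this distribution satisfies
\begin{equation}\label{e:poin}
{\rm Var}\,f(\xxi)\le\E\|\nabla f(\xxi)\|^2
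\end{equation}
for all polynomials $f$. In particular, the eigenvalues of its covariance matrix $\m S_t$ lie in $]0,1]$.

Second, there is a standard Brownian motion $(W_{t,k})_{k\le N}$ such that $d\Sig_t=t^{-3/2}\sum_k\m T_{t,k}\,dW_{t,k}-\Sig_t^2\,dt$ \cite{LV}. Equivalently,
\begin{equation}\label{e:sde}
d\m S_t=(\m S_t-\m S_t^2)\frac{dt}{t}+\frac1{\sqrt t}\sum_k\m T_{t,k}\,dW_{t,k}.
\end{equation}

Controlling third moments by \eqref{e:poin}, in order to follow a spectral function of the covariance process, is a familiar technique in convex geometry, e.g., \cite{Chen,KL}. We need a form of the estimate that vanishes at both ends of the spectrum.

\begin{lemma}\label{l:third}
Suppose $\xxi\in\R^N$ has finite moments, zero mean, and covariance matrix ${\rm diag}\{s_1,\dots,s_N\}$ with all $s_i>0$, and that it satisfies \eqref{e:poin}. Then $T_{ilk}=\E\xi_i\xi_l\xi_k$ obeys
\[
\tau_k:=\sum_{i,l}\frac{T_{ilk}^2}{s_i+s_l}\le2s_k(1-s_k),\qquad k=1,\dots,N.
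\]
\end{lemma}
\bproof Let $A_{il}=T_{ilk}/(s_i+s_l)$ and $f(\xxi)=\xxi^T\m A\xxi+2s_k\xi_k$. Then ${\rm Cov}(f,\xi_k)=\tau_k+2s_k^2$. Since $\xxi$ has zero mean,
\[
\E\|\nabla f\|^2=4\sum_{i,l}A_{il}^2s_l+4s_k^2=2(\tau_k+2s_k^2).
\]
The Cauchy--Schwarz inequality and \eqref{e:poin} give $(\tau_k+2s_k^2)^2\le2s_k(\tau_k+2s_k^2)$, which is the claim. \eproof

From now on let
\[
\alpha=\tfrac12\log2,\qquad L=-\log\alpha\in\,]1.059,\,1.06[\,,\qquad \nu(s)=\frac{s(1-s)}{1+2s}=\frac34-\frac s2-\frac{3}{4(1+2s)} .
\]

\begin{proposition}\label{p:int}
Suppose $\z\in\R^N$ is log-concave. Then
\[
\int_\alpha^1\E\tr\Sig_s\,ds\ \ge\ \E\tr\big(L\,\m S_\alpha+0.4\,\nu(\m S_\alpha)\big).
\]
\end{proposition}
\bproof Let $s_i$ be the eigenvalues of $\m S_t$, and let $q_i=1/(1+2s_i)\le1$ be those of $\m R=(\m I+2\m S_t)^{-1}$. By Lemma \ref{l:third}, the matrices $\m T_{t,k}$ are uniformly bounded. Hence the stochastic integrals arising from \eqref{e:sde} on $[\alpha,1]$ have zero mean, and
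\begin{equation}\label{e:d1}
t\frac d{dt}\E\tr\m S_t=\E\sum_is_i(1-s_i).
\end{equation}

The second-order term in It\^o's formula for $\tr\nu(\m S_t)$ is $dt/t$ times
\[
-3\sum_k\tr(\m R\m T_{t,k}\m R\m T_{t,k}\m R)=-\frac32\sum_{i,l,k}T_{ilk}^2\,q_iq_l(q_i+q_l).
\]
Here all three indices refer to an eigenbasis of $\m S_t$, which is allowed because the left side is invariant under orthogonal changes of basis. With $p=2(s_i+s_l)$,
\[
(s_i+s_l)\,q_iq_l(q_i+q_l)=\frac{p(p+2)}{2(1+p+4s_is_l)^2}\le\frac12 .
\]
By Lemma \ref{l:third}, the second-order term is therefore at least $-\frac34\sum_k\tau_k\ge-\frac32\sum_ks_k(1-s_k)$. Since $\nu'(s_i)=\frac32q_i^2-\frac12$, we obtain
\begin{equation}\label{e:d2}
t\frac d{dt}\E\tr\nu(\m S_t)\ge\E\sum_is_i(1-s_i)\big(\tfrac32q_i^2-2\big).
\end{equation}

Now let $\ell=-\log t\in[0,L]$ and
\[
F(t)=\int_\alpha^t\E\tr\Sig_s\,ds+\ell\,\E\tr\m S_t+0.36\,\ell^2\,\E\tr\nu(\m S_t).
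\]
By \eqref{e:d1}, \eqref{e:d2}, and $\nu(s_i)=s_i(1-s_i)q_i$,
\[
tF'(t)\ge\ell\;\E\sum_is_i(1-s_i)\Big[1-0.72\,q_i+0.36\,\ell\big(\tfrac32q_i^2-2\big)\Big].
\]
The bracket decreases with $\ell$. At $\ell=1.06$ it equals $0.2368-0.72\,q_i+0.5724\,q_i^2$, which is positive because $0.72^2<4\cdot0.2368\cdot0.5724$. Thus $F(1)\ge F(\alpha)$. The claim follows, since $0.36L^2>0.4$ and $\nu\ge0$ on $[0,1]$. \eproof

\section{Proper Analog of a Complex-Valued Random Vector}\label{s:analog}

The circular analog rotates a vector. In non-circular noise this is costly, because it moves the signal away from the quiet directions. We instead shrink the stronger real component of each coordinate and add Gaussian noise to the weaker one. The shrinking is done by the Gaussian test channel of rate-distortion theory, so that the removed part carries little information.

\begin{definition}\label{d:analog}
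Suppose $\x=\E\x+\m B\m v$ as in Lemma \ref{l:normal}, and let $\m g,\m g'\in\R^k$ be standard Gaussian, with $\x,\m g,\m g'$ independent. Define $\m w\in\C^k$ by
\[
\Re w_i=\frac{\sqrt{\lambda_i}}{1+\lambda_i}\,\Re v_i+\frac{g_i}{\sqrt{2(1+\lambda_i)}},\qquad \Im w_i=\frac{g_i'}{\sqrt2}.
\]
Then $\xp=\m B(\m v-\Lam^{1/2}\m w)$ is called a \emph{proper analog} of $\x$.
\end{definition}

\begin{proposition}\label{p:analog}
The vector $\xp$ is zero-mean and proper, and its covariance matrix is $\m C_\x$. The vector $\m w^{\rm(r)}$ has covariance matrix $\frac12\m I$. Given $\x$, it is Gaussian with covariance matrix $\frac12\m N$, where $\m N={\rm diag}\{(\m I+\Lam)^{-1},\m I\}$.
\end{proposition}
\bproof The $2k$ real components of $\m w$ are uncorrelated, and so are those of $\m u=\m v-\Lam^{1/2}\m w$. Since $\Re v_i$ has variance $(1+\lambda_i)/2$, both $\Re w_i$ and $\Re u_i$ have variance
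\[
\frac{\lambda_i}{2(1+\lambda_i)}+\frac1{2(1+\lambda_i)}=\frac12 .
\]
The variance of $\Im u_i$ is $(1-\lambda_i)/2+\lambda_i/2=\frac12$. Hence $\m C_{\m u}=\m I$ and $\m P_{\m u}=\m 0$. The remaining assertions are immediate from the definition. \eproof

The next theorem shows that $\xp$ is almost as good an input as $\x$, on all linear additive noise channels at once.

\begin{theorem}\label{t:analog}
Suppose $\x\in\C^m$ has finite second moments, $\m H\in\C^{n\times m}$ has rank $r$, and $\z\in\C^n$ is any random vector independent of $(\x,\m g,\m g')$. Then
\begin{equation}\label{e:analog}
I(\x;\m H\x+\z)\le I(\xp;\m H\xp+\z)+\frac12\sum_{i=1}^r\log(1+\lambda_i).
\end{equation}
For every pair $(\m C_\x,\m P_\x)$ and every $r\le\rk\m C_\x$, the last term is the smallest possible. This remains so if $\xp$ may be replaced by any proper vector with covariance matrix $\m C_\x$, chosen with knowledge of the channel.
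\end{theorem}
\bproof Let $\m A=\m H\m B\Lam^{1/2}$, and let the columns of $\m U\in\C^{k\times q}$ be an orthonormal basis of the range of $\m A^H$. Then $q\le r$. Put $\m s=\m U^H\m w$, $\y=\m H\x+\z$, and $\y'=\m H\xp+\z$. The difference $\y-\y'=\m H\,\E\x+\m A\m U\m s$ is a function of $\m s$. Moreover, $(\x,\m s)\to\xp\to\y'$ is a Markov chain. Therefore
\begin{equation}\label{e:chain}
I(\x;\y)\le I(\x;\m s)+I(\x;\y'|\,\m s)\le I(\x;\m s)+I(\x,\m s;\y')\le I(\x;\m s)+I(\xp;\y').
\end{equation}

It remains to bound $I(\x;\m s)$. We have $\m s^{\rm(r)}=\Ub^T\m w^{\rm(r)}$, where
\[
\Ub=\begin{bmatrix}\Re\m U&-\Im\m U\\ \Im\m U&\Re\m U\end{bmatrix}
\]
has orthonormal columns. By Proposition \ref{p:analog} and the Gaussian entropy bound,
\[
I(\x;\m s)=h(\m s)-h(\m s|\x)\le-\tfrac12\log\det\big(\Ub^T\m N\Ub\big).
\]
For each unit vector $\m e$, Jensen's inequality gives $-\log(\m e^T\m N\m e)\le-\m e^T(\log\m N)\m e$. Apply this to the images under $\Ub$ of an orthonormal eigenbasis of $\Ub^T\m N\Ub$, and sum. The result is
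\[
I(\x;\m s)\le-\tfrac12\tr\big(\Ub\,\Ub^T\log\m N\big)=\frac12\sum_{i=1}^k(\m U\m U^H)_{ii}\log(1+\lambda_i).
\]
The weights $(\m U\m U^H)_{ii}$ lie in $[0,1]$ and sum to $q\le r$. Since the $\lambda_i$ are in decreasing order, \eqref{e:analog} follows.

For optimality, let $\x$ be Gaussian and choose $\m H\in\C^{r\times m}$ with $\m H\m B=[\m I_r\ \ \m 0]$. Let $\z$ have independent Gaussian real components, with variance $\varepsilon$ for the real parts and $1/\varepsilon$ for the imaginary parts. As $\varepsilon\to0$,
\[
I(\x;\m H\x+\z)=\frac12\sum_{i=1}^r\log\frac{1+\lambda_i}{2\varepsilon}+o(1).
\]
If $\x'$ is proper with covariance matrix $\m C_\x$, then $(\m H\x')^{\rm(r)}$ has covariance matrix $\frac12\m I$. The Gaussian entropy bound then gives $I(\x';\m H\x'+\z)\le\frac r2\log\frac1{2\varepsilon}+o(1)$. \eproof

\noindent{\bf Remarks.} Comparing two inputs through the information carried by their difference, as in \eqref{e:chain}, is the idea behind the bound of Zamir and Erez \cite{ZE}. There, the two inputs are independent. Here they are correlated, and this yields the optimal constant.

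\section{Differential Entropy Bounds}\label{s:ent}

Suppose $\x\in\C^n$ is zero-mean and has a pdf, finite second moments, and finite differential entropy. Maximum Entropy Theorems I and II of Taub\"ock \cite[Theorems 4.5 and 4.8]{Tau} state that
\[
h(\x)\le h_{\rm I}:=h(\xa),\qquad h(\x)\le h_{\rm II}:=\log\det(\pi e\m C_\x)+\frac12\sum_{i=1}^n\log(1-\lambda_i^2).
\]
Equality holds exactly for circular and for Gaussian vectors, respectively. We continue this numbering. Theorem III combines the two bounds, and Theorem IV concerns a vector observed in non-circular noise.

\subsection{Maximum Entropy Theorem III}

For complex symmetric $\m A\in\C^{n\times n}$ define
\[
\Phi(\m A)=\Re\tr(\m A\m P_\x)-\E\log I_0\big(|\x^T\m A\x|\big),\qquad I_0(u)=\int_0^1e^{u\cos2\pi\theta}d\theta .
\]
This function depends only on $\m P_\x$ and on the distribution of $\xa$.

\begin{theorem}\label{t:III}
Suppose $\x$ is as above. Then $\Phi$ attains its maximum, and
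\[
h(\x)\le h_{\rm III}:=h(\xa)-\max_{\m A}\Phi(\m A)\le\min\{h_{\rm I},h_{\rm II}\}.
\]
The value $h_{\rm III}$ is attained by a zero-mean vector with the same circular analog, covariance matrix, and complementary covariance matrix as $\x$. Furthermore, $h_{\rm III}<h_{\rm I}$ if $\x$ is improper. Also, $h_{\rm III}<h_{\rm II}$ unless $\xa$ is distributed as the circular analog of the zero-mean Gaussian vector with matrices $\m C_\x,\m P_\x$.
\end{theorem}
\bproof Let $f$ and $f_{\rm a}$ be the pdfs of $\x$ and $\xa$, regarded as functions on $\C^n$, and put
\[
f_{\m A}(\xxi)=f_{\rm a}(\xxi)\,\frac{\exp\Re(\xxi^T\m A\xxi)}{I_0(|\xxi^T\m A\xxi|)} .
\]
The average of $f_{\m A}(e^{j2\pi\theta}\xxi)$ over $\theta$ is $f_{\rm a}(\xxi)$. Thus $f_{\m A}$ is an even pdf, and phase-invariant functions have equal expectations under $f$, $f_{\rm a}$, and $f_{\m A}$. In particular, $f_{\m A}$ has zero mean and covariance matrix $\m C_\x$.

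The map $c\mapsto\log I_0(|c|)$ on $\C$ is a logarithmic moment generating function with bounded gradient. Hence $\Phi$ is concave and differentiable. Its derivative at $\m A$ in the direction $\m A'$ is
\begin{equation}\label{e:grad}
\Re\tr(\m A'\m P_\x)-\int\Re(\xxi^T\m A'\xxi)\,f_{\m A}(\xxi)\,d\xxi .
\end{equation}
For $\m A\ne\m 0$, the polynomial $\Im(\xxi^T\m A\xxi)$ is non-zero almost everywhere, so that
\[
\lim_{t\to\infty}\Phi(t\m A)/t=\E\big[\Re(\x^T\m A\x)-|\x^T\m A\x|\big]<0 .
\]
A concave function with this property has a maximizer $\m A_*$. By \eqref{e:grad}, $f_*=f_{\m A_*}$ has complementary covariance matrix $\m P_\x$. Consequently,
\[
-\int f\log f_*=-\int f_*\log f_*=h(\xa)-\Phi(\m A_*)=h_{\rm III}.
\]
So $f_*$ has entropy $h_{\rm III}$, and $h(\x)=h_{\rm III}-D(f\|f_*)\le h_{\rm III}$.

Theorem II applied to $f_*$ gives $h_{\rm III}\le h_{\rm II}$, with equality only if $f_*$ is Gaussian. Finally, $\Phi(\m 0)=0$, and by \eqref{e:grad} the origin is stationary only if $\m P_\x=\m 0$. This proves the comparison with $h_{\rm I}$. \eproof

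\noindent{\bf Remarks.} The proof is an instance of the classical projection onto an exponential family \cite{Csi}. On each circle $\{e^{j2\pi\theta}\xxi\}$, the maximizer is a von Mises density in the doubled phase.

\subsection{Maximum Entropy Theorem IV}

If $\z$ is circular Gaussian, then $h(\x+\z)\le h(\xg+\z)$ by \cite{NM}. We now find the optimal correction for log-concave $\z$. We begin with a real-valued statement.

\begin{theorem}\label{t:real}
Suppose $\z\in\R^N$ is log-concave, $\x\in\R^N$ has covariance matrix $\m K\preceq2\m I$, and $\m g$ is standard Gaussian, with $\x$ and $\m g$ independent of $\z$. Then
\[
h(\x+\z)\le h(\m g+\z)+\frac{\log2}{4}\tr\m K .
\]
\end{theorem}
\bproof We first show that
\begin{equation}\label{e:scalar}
\log(\kappa+s/\alpha)-\alpha\kappa\le Ls+0.4\,\nu(s),\qquad 0\le\kappa\le2,\quad0<s\le1 .
\end{equation}
With $p=\alpha\kappa\in[0,\log2]$, the left side equals $L+\log(p+s)-p$.

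Let $s\ge1-\log2>0.3$. Since $\log(p+s)\le p+s-1$, the left side is at most $Ls+(L-1)(1-s)$. Now \eqref{e:scalar} follows from $L-1<0.06<0.075<0.4s/(1+2s)$.

Let $s<1-\log2$. Then $p+s<1$, so the left side increases with $p$ and is at most $\log(1+s/\log2)\le\log(1+1.45s)$. For $u\ge0$ we have $\log(1+u)\le u(6+u)/(6+4u)$, as a comparison of derivatives shows. Using $L>1.059$, it therefore suffices to check that
\[
\frac{1.45\,(6+1.45s)}{6+5.8s}\le\frac{1.459+1.718s}{1+2s}.
\]
After clearing denominators, this reads $0.054-0.7323s+5.7594s^2\ge0$. The discriminant is negative, so \eqref{e:scalar} is proved.

Now let $s_i$ be the eigenvalues of $\m S_\alpha=\alpha\Sig_\alpha$, and let $\kappa_i\in[0,2]$ be the diagonal entries of $\m K$ in a corresponding orthonormal eigenbasis. Hadamard's inequality and \eqref{e:scalar} give
\[
\log\det(\m K+\Sig_\alpha)\le\sum_i\log(\kappa_i+s_i/\alpha)\le\alpha\tr\m K+\tr\big(L\,\m S_\alpha+0.4\,\nu(\m S_\alpha)\big).
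\]
Take expectations. By Proposition \ref{p:int}, the right side of Lemma \ref{l:loc} at $t=\alpha$ is at most $\alpha\tr\m K$. \eproof

\begin{theorem}\label{t:IV}
Suppose $\z\in\C^n$ is log-concave and $\x\in\C^n$ has finite second moments, with $\x$ and $\xg$ independent of $\z$. Then
\[
h(\x+\z)\le h(\xg+\z)+\frac{\rk\m C_\x}{2}\log2 .
\]
The constant is optimal for every $\m C_\x$.
\end{theorem}
\bproof Let $k=\rk\m C_\x$. The entropy difference is unchanged if we translate $\x$, or apply one invertible complex matrix to all vectors. By Lemma \ref{l:normal}, we may therefore assume that the first $k$ coordinates of $\x$ are $\sqrt2\,\m v$ and that the others vanish.

The real representation of $\sqrt2\,\m v$ has covariance matrix $\m K={\rm diag}\{\m I+\Lam,\m I-\Lam\}$. Thus $\m K\preceq2\m I$ and $\tr\m K=2k$. The corresponding part of $\xg$ is standard Gaussian in $\R^{2k}$.

Condition on the last $n-k$ coordinates of $\z$, which are common to both sums. The conditional distribution of the first $k$ coordinates is log-concave, so Theorem \ref{t:real} applies with $N=2k$. Averaging and the chain rule give the inequality. Optimality is the case $r=k$, $\Lam=\m I$ of the example in the proof of Theorem \ref{t:analog}, with independent Gaussian noise in the other coordinates. \eproof

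\section{Capacity of Channels with Non-Circular Noise}\label{s:cap}

Consider the memoryless channel
\[
\y=\m H\x+\z,\qquad \x\in\C^m,\quad\y,\z\in\C^n,\qquad\E\x^H\x\le S,
\]
with $S>0$. The pair $(\m H,\z)$ has an arbitrary joint distribution and is independent of $\x$. The receiver knows $\m H$; a deterministic $\m H$ is a special case. The capacity is $C=\sup I(\x;\y|\m H)$, where the supremum is over all input distributions satisfying the power constraint. Restricting it to proper, circular, and circular Gaussian inputs defines $C_{\rm prop}$, $C_{\rm circ}$, and $C_{\rm G}$, respectively. Clearly,
\[
C_{\rm G}\le C_{\rm circ}\le C_{\rm prop}\le C .
\]

\subsection{Arbitrary Noise Vector}

\begin{theorem}\label{t:main}
For every distribution of $(\m H,\z)$ and every $S$,
\[
C\le C_{\rm prop}+\frac{\E\rk\m H}{2}\log2 .
\]
For every deterministic $\m H$ and every $S$, the supremum of $C-C_{\rm prop}$ over non-degenerate Gaussian noise vectors equals $\frac12(\rk\m H)\log2$.
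\end{theorem}
\bproof Let $\x$ be an admissible input. By Proposition \ref{p:analog}, $\xp$ is proper and has power $\tr\m C_\x\le S$. Apply Theorem \ref{t:analog} conditionally on $\m H$, use $\lambda_i\le1$, and average over $\m H$. Taking the supremum over $\x$ proves the inequality.

Now let $\m H$ be deterministic of rank $r\ge1$. A unitary map at the input and an invertible complex map at the output change neither $C$ nor $C_{\rm prop}$. We may thus assume that $\m H\x=(x_1,\dots,x_r,0,\dots,0)^T$. Take independent Gaussian noise components, with variance $\varepsilon$ for the real parts and $1/\varepsilon$ for the imaginary parts. A real Gaussian input shows that
\[
C\ge\frac r2\log\Big(1+\frac S{r\varepsilon}\Big).
\]
For a proper input, $\Re x_i$ and $\Im x_i$ have a common variance $S_i/2$, with $\sum_iS_i\le S$. The Gaussian entropy bound and concavity of the logarithm give
\[
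I(\x;\y)\le\frac12\sum_{i=1}^r\Big[\log\Big(1+\frac{S_i}{2\varepsilon}\Big)+\log\Big(1+\frac{\varepsilon S_i}2\Big)\Big]\le\frac r2\log\Big(1+\frac S{2r\varepsilon}\Big)+\frac{\varepsilon S}4 .
\]
The difference between the two bounds tends to $\frac r2\log2$ as $\varepsilon\to0$. \eproof

\noindent{\bf Remarks.} Since $\xp$ has the same covariance matrix as $\x$, the inequality also holds under per-antenna power constraints.

At low SNR, the covariance matrix of the proper input cannot be chosen by water filling on $\m C_\z$ alone, as it is in \cite[Theorem 5.7]{Tau}. To see this, take $\m H=\m I_2$ and independent Gaussian $z_1,z_2$ of variances $1$ and $S+1$. Let $z_1$ be proper, and let $\Re z_2$ have variance $\varepsilon$. Water filling leaves the second coordinate unused and achieves $\log(1+S)$, whereas $C\to\infty$ as $\varepsilon\to0$.

\subsection{Log-Concave Noise Vector}

This class contains all non-degenerate Gaussian vectors and the uniform distributions on convex bodies. It also contains vectors with independent Laplace or exponential components, and it is closed under independent sums.

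\begin{theorem}\label{t:lc}
Suppose the conditional distribution of $\z$ given $\m H$ is almost surely log-concave. Then, for every $S$,
\[
C\le C_{\rm G}+\frac{\E\rk\m H}{2}\log2 .
\]
For every deterministic $\m H$ and every $S$, the suprema of $C-C_{\rm G}$ and $C-C_{\rm circ}$ over log-concave noise vectors both equal $\frac12(\rk\m H)\log2$.
\end{theorem}
\bproof If $\x$ is admissible, then so is $\xg$. For a fixed value of $\m H$, we have $I(\x;\m H\x+\z)=h(\m H\x+\z)-h(\z)$, and likewise for $\xg$. The vector $\m H\xg$ is circular Gaussian with the same covariance matrix as $\m H\x$, and this matrix has rank at most $\rk\m H$. Apply Theorem \ref{t:IV} and average over $\m H$. The matching lower bound follows from Theorem \ref{t:main}. \eproof

\subsection{Invertible Channel Matrix and Given Signal-to-Noise Ratio}

Now let $\m H\in\C^{n\times n}$ be deterministic and invertible. Let $\z$ have a pdf, finite second moments, and finite differential entropy. Put
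\[
\widetilde{\m C}=\m H^{-1}\m C_\z\m H^{-H},\qquad\widetilde{\m P}=\m H^{-1}\m P_\z\m H^{-T},\qquad\rho=S/\tr\widetilde{\m C}.
\]
We call $\rho$ the SNR. The high-SNR assumption of \cite{Tau} is $S\ge2n\|\widetilde{\m C}\|_2$, and it implies $\rho\ge2$.

\begin{theorem}\label{t:snr}
Suppose $\x_0$ is circular Gaussian with covariance matrix $(S/n)\m I$. Then
\[
C-C_{\rm G}\le C-I(\x_0;\m H\x_0+\z)\le-n\log\Big(1-\frac1{e(1+\rho)}\Big).
\]
The right side is less than $\frac n2\log2$ for $\rho\ge0.257$. It is less than $0.131\,n<n\log(2/\sqrt3)$ for $\rho\ge2$.
\end{theorem}
\bproof Multiply the output by $\sqrt{2n/S}\,\m H^{-1}$ and pass to real representations, with $N=2n$. Then $\x_0$ becomes a standard Gaussian vector $\m g$, and an admissible input becomes a vector $\x$ with $\tr\m K\le N$. For the transformed noise $\z$, let
\[
M(t)=\frac1N\E\tr\Sig_t,\qquad\delta=\frac1n\big(h(\x+\z)-h(\m g+\z)\big),\qquad u(t)=\delta+\int_t^1M(s)\,ds .
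\]
Note that $M(0)=1/\rho$. By Lemma \ref{l:loc} and Jensen's inequality, $u(t)\le\log(1+M(t))$ on $[0,1]$. Hence $v=1-e^{-u}$ satisfies, almost everywhere,
\[
v'=-e^{-u}M\le-e^{-u}(e^u-1)=-v .
\]
It follows that
\[
1-e^{-\delta}=v(1)\le\frac{v(0)}e\le\frac1e\Big(1-\frac1{1+M(0)}\Big)=\frac1{e(1+\rho)} .
\]
Since $n\delta$ is the difference between the two mutual informations, the bound follows. The numerical claims follow from $(2+\sqrt2)/e<1.257$ and $-\log(1-1/(3e))=0.1308\ldots$ \eproof

For Gaussian noise and $S\ge2n\|\widetilde{\m C}\|_2$, it is shown in \cite[Theorem 5.7]{Tau} that the circular water filling input loses
\[
\Delta C=\sum_{i=1}^n\varphi(\mu_i),\qquad\varphi(\mu)=-\tfrac12\log(1-\mu^2).
\]
Here the $\mu_i$ are the singular values of $n\widetilde{\m P}/(S+\tr\widetilde{\m C})$. The exact worst case of this expression is as follows.

\begin{proposition}
Under these assumptions, $\Delta C\le\frac n2\log\frac98$. The constant is optimal for every $n$.
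\end{proposition}
\bproof Let $d=\|\widetilde{\m C}\|_2$, $\theta=\tr\widetilde{\m C}/(nd)\in\,]0,1]$, and $\mu=1/(2+\theta)$. We have $\widetilde{\m P}=\E\tilde\z\tilde\z^T$ with $\tilde\z=\m H^{-1}(\z-\E\z)$. By the Cauchy--Schwarz inequality, the singular values of $\widetilde{\m P}$ are at most $d$. By convexity of the nuclear norm, their sum is at most $\E\|\tilde\z\|^2=n\theta d$. Thus $\mu_i\le\mu$ and $\sum_i\mu_i\le n\theta\mu$.

Since $\varphi$ is convex with $\varphi(0)=0$, we get $\Delta C\le n\theta\varphi(\mu)$. Using $\varphi(\mu)\ge\mu^2/2$, $\theta\mu\le\frac13$, and $\mu\le\frac12$,
\[
\frac d{d\theta}\big[\theta\varphi(\mu)\big]=\varphi(\mu)-\frac{\theta\mu^3}{1-\mu^2}\ge\mu^2\Big(\frac12-\frac49\Big)>0 .
\]
Therefore $\Delta C\le n\varphi(\frac13)=\frac n2\log\frac98$. This value is approached for $\m H=\m C_\z=\m I$, $S=2n$, and $\m P_\z=\lambda\m I$ with $\lambda\uparrow1$. \eproof

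\section{Conclusion}

The optimality of circular inputs in \cite{Tau} rests on a symmetry of the channel. We determined how much can be lost without it. Proper inputs lose at most half a bit per unit of rank of the channel matrix, whatever the noise and the SNR, and no smaller constant is valid. For log-concave noise, circular Gaussian inputs achieve the same optimal bound. In the high-SNR setting of \cite{Tau}, we found the optimal constant for Gaussian noise, and a bound below the earlier one for non-Gaussian noise. We also gave an attained entropy bound that contains both maximum entropy theorems of \cite{Tau}.

We conjecture that Theorem \ref{t:main} holds with $C_{\rm circ}$ in place of $C_{\rm prop}$. Theorems \ref{t:lc} and \ref{t:snr} prove this for log-concave noise and for invertible channels with $\rho\ge0.257$. The general case remains open. Noncoherent channels are not covered by our arguments.

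\end{document}
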